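\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\,|\,#2\right\rangle}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\lonet}{L^{1}(\mathbb{T})}
\newcommand{\ltwot}{L^{2}(\mathbb{T})}
\newcommand{\linft}{L^{\infty}(\mathbb{T})}
\newcommand{\ltwor}{L^{2}(\mathbb{R})}

\begin{document}
\title[A minimum principle and wavelet frames]{A minimum principle, cycles and dilations of wavelet frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Dutkay's dilation theorem
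for wavelets, in both its abstract and its concrete form. The
orthogonality of the dilated scaling function comes from a minimum
principle for lower semicontinuous functions. Neither the spectral
theory of the transfer operator nor martingales are needed.
\end{abstract}
\maketitle
\tableofcontents

\section{\label{Intro}Introduction}
A quadrature mirror filter reconstructs discrete signals perfectly,
but the wavelets that it generates in $\ltwor$ may fail to be
orthogonal. In general they form only a normalized tight frame
(\cite{Law}), that is, a family $\{e_i\}$ such that
$$\|\xi\|^2=\sum_i|\ip{\xi}{e_i}|^2$$
for every vector $\xi$ in the space. The obstruction consists of the
periodic orbits of $z\mapsto z^N$ on which the filter has maximal
modulus, called its cycles (\cite{Coh}, \cite{Dau}).
\par
Every normalized tight frame dilates to an orthonormal basis
(\cite{HL}). The main result of Dutkay's paper \cite{Dut} is that,
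for these wavelet frames, the dilation can be made to keep the
scaling, the translations and the filters. It has an abstract form
(\cite[theorem 5.2]{Dut}) and a concrete form (\cite[theorem
5.3]{Dut}), in which the larger space has one copy of $\ltwor$ for
each point of each cycle. We prove both under their original
hypotheses, as theorems \ref{thabstract} and \ref{thmain}. The
dilation theorem for positive definite maps (\cite[theorem
4.4]{Dut}) is obtained on the way.
\par
The difficulty lies in two facts that \cite{Dut} quotes from other
papers. The first is that the scaling vector built from all the
cycles is cyclic and has orthonormal translates. This is proved in
\cite{DutG} in the course of a peripheral spectral analysis of the
transfer operator. That analysis takes from \cite{BJ02} the spectral
decomposition of the operator on Lipschitz functions and the
Lipschitz regularity of the periodization of $|\widehat\varphi|^2$,
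and it obtains cyclicity from a description of the commutant. The
treatment in \cite{BDP} rests on \cite{DutG} and \cite{BJ02}. A more
general one, in \cite{DJ}, constructs measures on path spaces and
determines all the continuous harmonic functions.
\par
Our observation is that the continuity of the periodization need not
be proved at all. As a sum of nonnegative continuous functions it is
lower semicontinuous, so it attains its minimum. The minimum is
attained on a cycle, and there a single term of the sum is already
equal to $1$. The idea of studying the set where a harmonic function
is extremal, and of finding cycles in it, belongs to Conze and Raugi
\cite{CR} and Cohen \cite{Coh} (see also \cite[section 6.3]{Dau}).
What we add is its direct application to the semicontinuous sum over
all the cycles, which makes the regularity theory unnecessary.
\par
The second fact is that the multiresolution subspaces have trivial
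intersection (\cite[theorem 3.1]{BJ97}, \cite[theorem 5.6]{Jor}).
The later proofs in \cite{BLPRR} and \cite{BFMP}, written for more
general filters, combine the reverse martingale theorem with
recurrence or ergodicity. We use the same averages as these papers,
but we pass to the limit in $L^1$, where it is enough to look at
trigonometric polynomials.
\par
In section \ref{Cyclic} we construct wavelet bases in cyclic
representations, and in section \ref{Dilations} we prove the
abstract dilation theorems. Section \ref{Minimum} contains the
minimum principle. In the last section we prove the concrete
theorem, treating all the cycles at once. The proofs use only basic
integration, Fourier analysis and Hilbert space theory. The
existence theorems of Kolmogorov and Jorgensen are mentioned only
because they supply the objects named in the statements of section
\ref{Dilations}.

\section{\label{Cyclic}Cyclic representations and wavelet bases}
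Fix an integer $N\geq2$. Let $\mu$ be the normalized Haar measure on
the unit circle $\bt$, let $\sigma(z)=z^N$, and put
$$Ef(z)=\frac1N\sum_{w^N=z}f(w),\quad(z\in\bt).$$
For $f\in\lonet$, the functions $f$, $Ef$ and $f\circ\sigma$ have
the same integral. The transfer operator of a filter $m_0\in\linft$
is $Rf=E(|m_0|^2f)$, and we always assume that
$$R1=1.$$
In particular $|m_0|\leq\sqrt N$. The filter is non-singular if
$m_0\neq0$ a.e.\ and $|m_0|$ is not a.e.\ equal to $1$. We call
$m_1,\dots,m_{N-1}\in\linft$ high-pass filters for $m_0$ if, with
$\rho=e^{2\pi i/N}$,
\begin{equation}\label{equnitary}
\frac1{\sqrt N}\left(m_j(\rho^kz)\right)_{j,k=0}^{N-1}
\mbox{ is unitary for a.e. }z\in\bt.
\end{equation}
We write $S_jf=m_j\cdot(f\circ\sigma)$ for $f\in\ltwot$.

\begin{definition}\label{defcyclic}
Let $h\in\linft$, $h\geq0$, $Rh=h$. A cyclic representation
associated to $h$ is a quadruple $(U,\pi,H,\varphi)$, where $U$ is a
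unitary on the Hilbert space $H$, $\pi$ is a unital
$*$-representation of $\linft$ on $H$, $\varphi\in H$, and
\begin{gather}
U\pi(f)U^{-1}=\pi(f\circ\sigma),\quad(f\in\linft),\label{eqcov}\\
U\varphi=\pi(m_0)\varphi,\label{eqscal}\\
\ip{\pi(f)\varphi}{\varphi}=\int_\bt fh\,d\mu,\quad(f\in\linft),\label{eqcorr}\\
\overline{\operatorname{span}}\{U^{-n}\pi(f)\varphi\,|\,n\geq0,f\in\linft\}=H.\label{eqdense}
\end{gather}
Given high-pass filters, put $T=\pi(z)$ and
$\psi_i=U^{-1}\pi(m_i)\varphi$. The wavelet system of the
representation is the family
$$\{U^jT^k\psi_i\,|\,j,k\in\bz,\ i\in\{1,\dots,N-1\}\}.$$
\end{definition}

For non-singular $m_0$, such a representation exists and is unique
up to unitary equivalence (\cite{Jor}). Note that (\ref{eqcov}) and
(\ref{eqscal}) give
\begin{equation}\label{eqS}
U\pi(f)\varphi=\pi(S_0f)\varphi,\quad(f\in\linft).
\end{equation}

\begin{proposition}\label{proppure}
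If $|m_0|$ is not a.e.\ equal to $1$, then
$\bigcap_{n\geq0}S_0^n\ltwot=\{0\}$.
\end{proposition}
\begin{proof}
Since $R1=1$, we have $E(|S_0f|^2)=|f|^2$, so $S_0$ is an isometry.
Suppose that $\|f_0\|_2=1$ and $f_0=S_0^nf_n$ for every $n$. Then
$f_n=S_0f_{n+1}$, and therefore
\begin{equation}\label{eqtwo}
|f_n|^2=E^n(|f_0|^2),\qquad
|f_n|^2=|m_0|^2\,(|f_{n+1}|^2\circ\sigma).
\end{equation}
For every $u\in\lonet$ we have $E^nu\to\int u\,d\mu$ in $\lonet$.
Indeed, $E$ is a contraction of $\lonet$, and $E^nu=\int u\,d\mu$
when $u$ is a trigonometric polynomial of degree less than $N^n$.
So the first identity in (\ref{eqtwo}) gives $|f_n|^2\to1$ in
$\lonet$. In the limit the second becomes $1=|m_0|^2$, a
contradiction.
\end{proof}

The passage to a basis is the usual one (see \cite{BJ97},
\cite{BLPRR}).

\begin{proposition}\label{propbasis}
If $m_0$ is non-singular, then the wavelet system of a cyclic
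representation associated to the constant function $1$ is an
orthonormal basis.
\end{proposition}
\begin{proof}
By (\ref{eqcorr}), the map $f\mapsto\pi(f)\varphi$ extends to an
isometry $J:\ltwot\to H$, and $UJ=JS_0$ by (\ref{eqS}). Hence the
closed subspaces $V_j=U^{-j}J\ltwot$ increase with $j$. Their union
is dense by (\ref{eqdense}). Their intersection is $\{0\}$ by
proposition \ref{proppure}, because $V_{-n}=JS_0^n\ltwot$. Thus
$$H=\bigoplus_{j\in\bz}U^j(V_1\ominus V_0).$$
\par
The orthonormality of the rows and of the columns in
(\ref{equnitary}) gives, respectively,
$$E(m_i\overline{m}_j)=\delta_{i,j},\qquad
f=\sum_{i=0}^{N-1}S_iE(\overline{m}_if),\quad(f\in\ltwot).$$
The functions $S_iz^k=m_iz^{Nk}$ $(0\leq i<N,\ k\in\bz)$ are
orthonormal by the first identity and complete in $\ltwot$ by the
second. So their images $U^{-1}JS_iz^k=T^kU^{-1}\pi(m_i)\varphi$ form
an orthonormal basis for $V_1$. Those with $i=0$ are the vectors
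$T^k\varphi=Jz^k$, a basis for $V_0$. The others, $T^k\psi_i$, are
therefore a basis for $V_1\ominus V_0$.
\end{proof}

\section{\label{Dilations}Intertwiners and dilations}
In \cite{Dut} the dilation is built from the square root of a
positive operator, which is afterwards shown to be a projection. It
is quicker to write down the map from the large space to the small
one and take its adjoint. As in \cite{Dut}, the frame hypothesis
enters through the following fact from \cite{HL}.

\begin{proposition}\label{propadj}
Let $\{e_i'\}$ and $\{e_i\}$ be normalized tight frames for $H'$ and
$H$, and let $Q:H'\to H$ be a bounded operator with $Qe_i'=e_i$ for
all $i$. Then $W=Q^*$ is an isometry and the projection onto $WH$ is
$P=WQ$.
\end{proposition}
\begin{proof}
For $\xi\in H$,
$\|Q^*\xi\|^2=\sum_i|\ip{Q^*\xi}{e_i'}|^2=\sum_i|\ip{\xi}{e_i}|^2=\|\xi\|^2$.
The range projection of an isometry $W$ is $WW^*$.
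\end{proof}

For a positive definite map $K$ on a set $X$, denote by $(H_K,v_K)$
its Kolmogorov decomposition. This means that the vectors $v_K(x)$
span a dense subspace of $H_K$ and $\ip{v_K(x)}{v_K(y)}=K(x,y)$.

\begin{theorem}\label{thkernel}\cite[theorem 4.4]{Dut}
Let $K,K'$ be positive definite maps on $X$ such that $cK'-K$ is
positive definite for some $c>0$. Suppose that $\{v_K(x)\}$ and
$\{v_{K'}(x)\}$ are normalized tight frames for $H_K$ and $H_{K'}$.
Then there is an isometry $W:H_K\to H_{K'}$, with range projection
$P$, such that $Pv_{K'}(x)=Wv_K(x)$ and
$$\ip{Pv_{K'}(x)}{v_{K'}(y)}=\ip{Wv_K(x)}{v_{K'}(y)}=K(x,y),\quad(x,y\in X).$$
\end{theorem}
\begin{proof}
By hypothesis $\|\sum a_xv_K(x)\|^2\leq c\|\sum a_xv_{K'}(x)\|^2$
for finite sums, so $Qv_{K'}(x)=v_K(x)$ defines a bounded operator.
Apply proposition \ref{propadj}. The formulas follow from $P=WQ$ and
$W^*=Q$.
\end{proof}

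\begin{theorem}\label{thabstract}\cite[theorem 5.2]{Dut}
Let $m_0\in\linft$ be non-singular, with $R1=1$ and with high-pass
filters $m_1,\dots,m_{N-1}$. Let $h\in\linft$, $h\geq0$, $Rh=h$.
Denote by $(U_h,\pi_h,H_h,\varphi_h)$ and
$(U_1,\pi_1,H_1,\varphi_1)$ the cyclic representations associated to
$h$ and to $1$, and by $\psi_i^h$, $\psi_i^1$ their wavelets.
Suppose that the wavelet system in $H_h$ is a normalized tight frame.
\par
Then the wavelet system in $H_1$ is an orthonormal basis, and there
is an isometry $W:H_h\to H_1$, with range projection $P$, such that
\begin{enumerate}
\item $WU_h=U_1W$ and $W\pi_h(f)=\pi_1(f)W$ for $f\in\linft$;
\item $P$ commutes with $U_1$ and with every $\pi_1(f)$;
\item $P\varphi_1=W\varphi_h$ and $P\psi_i^1=W\psi_i^h$ for
$i\in\{1,\dots,N-1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is proposition \ref{propbasis}. In either
representation, write $[f,n]=U^{-n}\pi(f)\varphi$ for $f\in\linft$,
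$n\geq0$. By (\ref{eqS}) and (\ref{eqcov}),
$$[f,n]=[S_0f,n+1],\quad U^{-1}[f,n]=[f,n+1],\quad
\pi(u)[f,n]=[(u\circ\sigma^n)f,n].$$
The first rule reduces any finite linear combination of these
symbols to a single $[f,n]$, with the same $f$ and $n$ in both
representations. Since
$$\|[f,n]_h\|^2=\int_\bt|f|^2h\,d\mu\leq\|h\|_\infty\|[f,n]_1\|^2,$$
the formula $Q[f,n]_1=[f,n]_h$ defines a bounded operator
$Q:H_1\to H_h$, and $Q\varphi_1=\varphi_h$. By the other two rules,
$Q$ intertwines the representations. So $Q\psi_i^1=\psi_i^h$, and
$Q$ carries one wavelet system to the other, term by term. Take
$W=Q^*$ and $P=WQ$ from proposition \ref{propadj}. Taking adjoints in
the intertwining relations gives (1), and then (2) and (3) follow
from $P=WQ$.
\end{proof}

\section{\label{Minimum}A minimum principle}
From now on $m_0$ is continuous, it has finitely many zeros, and
$m_0(1)=\sqrt N$. In particular it is non-singular, and $R1=1$ holds
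at every point.

\begin{definition}\label{defcycle}
An $m_0$-cycle is a periodic orbit of $\sigma$ on which
$|m_0|=\sqrt N$. We denote by $C$ the union of all the $m_0$-cycles.
\end{definition}

The set $C$ contains $1$ and is permuted by $\sigma$. It is finite,
because $R1=1$ forces $m_0(\rho c)=0$ for every $c\in C$.

\begin{proposition}\label{propmin}
If $g:\bt\to\br$ is lower semicontinuous and $Rg=g$ at every point,
then $g$ attains its minimum at a point of $C$.
\end{proposition}
\begin{proof}
By lower semicontinuity, the set $F$ where $g$ attains its minimum
is nonempty and closed. The value $g(z)$ is an average of the values
$g(w)$, $w^N=z$, with weights $|m_0(w)|^2/N$. Hence
\begin{equation}\label{eqinv}
w^N\in F\mbox{ and }m_0(w)\neq0\quad\Longrightarrow\quad w\in F.
\end{equation}
\par
Suppose that $F$ is finite. Every point has an $N$-th root of
nonzero weight, so $F\subset\sigma(F)$ and, by counting, $\sigma$
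permutes $F$. Thus each $w\in F$ is the only $N$-th root of $w^N$
that lies in $F$, and by (\ref{eqinv}) it carries the whole weight.
So $|m_0|=\sqrt N$ on $F$, and $F\subset C$.
\par
Suppose that $F$ is infinite, and let $z$ be an accumulation point
of $F$. If $w^N=z$, choose distinct points $w_k\to w$ with
$w_k^N\in F$. Only finitely many of them are zeros of $m_0$, so $w$
is again an accumulation point of $F$, by (\ref{eqinv}). By
induction, $F$ contains all the $N^n$-th roots of $z$, for all $n$.
These are dense, so $F=\bt\supset C$.
\end{proof}

\section{\label{Concrete}The dilation given by the cycles}
In this section $U$, $T$ and $\pi$ are the standard operators on
$\ltwor$:
$$U\xi(s)=\frac1{\sqrt N}\,\xi\left(\frac sN\right),\quad
T\xi(s)=\xi(s-1),\quad
\widehat{\pi(f)\xi}(x)=f(e^{-ix})\widehat\xi(x),$$
where $\widehat\xi(x)=\int\xi(s)e^{-isx}\,ds$. On
$H_0=\bigoplus_{c\in C}\ltwor$ define a unitary $U_0$ and a
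representation $\pi_0$ of $\linft$ by
$$(U_0\xi)_c=\frac{m_0(c)}{\sqrt N}\,U\xi_{c^N},\qquad
(\pi_0(f)\xi)_c=\pi(f(c\,\cdot))\xi_c,\quad(c\in C).$$
Then $T_0=\pi_0(z)$ is given by $(T_0\xi)_c=cT\xi_c$. For $c\in C$
and $l\geq0$, let $c_l$ be the point of $C$ with $\sigma^l(c_l)=c$,
and put
\begin{equation}\label{eqPhi}
\Phi(c,x)=\prod_{l=1}^\infty\frac{m_0(c_le^{-ix/N^l})}{m_0(c_l)},
\quad(c\in C,x\in\br).
\end{equation}
\par
These are the objects of \cite[theorem 5.3]{Dut}, indexed by the
points of $C$ instead of cycle by cycle. Indeed, let $c$ lie on a
cycle of length $r$, and write the product of $m_0$ over this cycle
as $\sqrt{N^r}e^{i\theta}$. Grouping the factors of (\ref{eqPhi}) in
blocks of $r$ gives the product used there,
$$\prod_{l=1}^\infty\frac{e^{-i\theta}m_0^{(r)}(ce^{-ix/N^{lr}})}{\sqrt{N^r}},
\qquad m_0^{(r)}(z)=m_0(z)m_0(z^N)\cdots m_0(z^{N^{r-1}}).$$
The ungrouped form appears in \cite{BDP}, and the coordinates in the
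proof below are those of \cite{DJP}.

\begin{theorem}\label{thmain}\cite[theorem 5.3]{Dut}
Suppose that $m_0$ is Lipschitz, has finitely many zeros, and
satisfies $m_0(1)=\sqrt N$ and $R1=1$.
\begin{enumerate}
\item There is a vector $\varphi_0\in H_0$ whose component at $c$
has Fourier transform $\Phi(c,\cdot)$, and
$(U_0,\pi_0,H_0,\varphi_0)$ is the cyclic representation associated
to $1$. In particular $U_0\varphi_0=\pi_0(m_0)\varphi_0$, and the
vectors $T_0^k\varphi_0$, $k\in\bz$, are orthonormal.
\item The projection $P_1$ onto the copy of $\ltwor$ at $c=1$
commutes with $U_0$, $T_0$ and $\pi_0$, which restrict on this copy
to $U$, $T$ and $\pi$. The vector $\varphi=P_1\varphi_0$ is the usual
scaling function:
$$\widehat\varphi(x)=\prod_{l=1}^\infty\frac{m_0(e^{-ix/N^l})}{\sqrt N},
\qquad U\varphi=\pi(m_0)\varphi.$$
\item Given high-pass filters $m_1,\dots,m_{N-1}\in\linft$, put
$\psi_i^0=U_0^{-1}\pi_0(m_i)\varphi_0$ and
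$\psi_i=U^{-1}\pi(m_i)\varphi$. Then $P_1\psi_i^0=\psi_i$, the
wavelet system $\{U_0^jT_0^k\psi_i^0\}$ is an orthonormal basis for
$H_0$, and its projection $\{U^jT^k\psi_i\}$ is a normalized tight
frame for $\ltwor$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X=C\times\br$, with the measure $\nu$ equal to $dx/2\pi$ on
each line. Define a map $p:X\to\bt$ and a bijection $A:X\to X$ by
$$p(c,x)=ce^{-ix},\qquad A(c,x)=(c^N,Nx).$$
Then $p\circ A=\sigma\circ p$ and $A^{-l}(c,x)=(c_l,x/N^l)$. For
nonnegative or integrable $u$,
\begin{equation}\label{eqper}
\int_Xu\,d\nu=\int_\bt\sum_{p(t)=z}u(t)\,d\mu(z).
\end{equation}
As $C$ is finite, $p$ is injective on $C\times[-\epsilon,\epsilon]$
for small $\epsilon$. So, for compact $B\subset X$,
\begin{equation}\label{eqinj}
p\mbox{ is injective on }A^{-n}B\mbox{ for all large }n.
\end{equation}
We identify $H_0$ with $L^2(X,\nu)$ by the Fourier transform. The
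operators become
$$U_0\xi(t)=m_0(c)\xi(At),\qquad\pi_0(f)\xi(t)=f(p(t))\xi(t),
\quad(t=(c,x)\in X),$$
and (\ref{eqcov}) follows from $p\circ A=\sigma\circ p$.
\par
{\it The scaling equation.} The $l$-th factor in (\ref{eqPhi}) has
modulus at most $1$ and is $1+O(|x|/N^l)$. So the product converges
locally uniformly, $\Phi$ is continuous, $|\Phi|\leq1$ and
$\Phi(c,0)=1$. Splitting off the first factor of $\Phi(At)$ gives
\begin{equation}\label{eqref}
m_0(c)\Phi(At)=m_0(p(t))\Phi(t),\quad(t=(c,x)\in X).
\end{equation}
This is (\ref{eqscal}), once we know that $\Phi\in L^2(X,\nu)$.
\par
{\it Orthogonality.} We claim that the function
$$g(z)=\sum_{p(t)=z}|\Phi(t)|^2,\quad(z\in\bt),$$
is identically $1$. The upper bound is the familiar one for a sum of
probabilities of distinct paths (compare \cite{DGH}). Let $B$ be a
finite subset of $p^{-1}(z)$. For large $n$, the points
$w_t=p(A^{-n}t)$, $t\in B$, are distinct $N^n$-th roots of $z$, by
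(\ref{eqinj}). Keeping only the first $n$ factors in (\ref{eqPhi}),
we get
$$\sum_{t\in B}|\Phi(t)|^2\leq\sum_{t\in B}\frac{|m_0^{(n)}(w_t)|^2}{N^n}
\leq\sum_{w^{N^n}=z}\frac{|m_0^{(n)}(w)|^2}{N^n}=R^n1(z)=1.$$
Hence $g\leq1$. Next, by (\ref{eqref}) and because $A$ is a
bijection,
$$Rg(z)=\sum_{p(t)^N=z}\frac{|m_0(p(t))|^2}{N}|\Phi(t)|^2
=\sum_{p(At)=z}|\Phi(At)|^2=g(z).$$
Finally,
$$g(e^{-ix})=\sum_{c\in C}\sum_{k\in\bz}|\Phi(c,x+\arg c+2k\pi)|^2$$
is a sum of nonnegative continuous functions of $x$, so $g$ is lower
semicontinuous. By proposition \ref{propmin}, its minimum is attained
at some $c\in C$, where $g(c)\geq|\Phi(c,0)|^2=1$. This proves the
claim. Now (\ref{eqper}) shows that $\Phi\in L^2(X,\nu)$ and that
(\ref{eqcorr}) holds with $h=1$.
\par
{\it Cyclicity.} We adapt the standard density argument (see
\cite[section 5.3]{Dau}). Let $\xi\in L^2(X,\nu)$ be bounded and
vanish outside a compact set $B$. Then $U_0^n\xi$ vanishes outside
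$A^{-n}B$. For large $n$, (\ref{eqinj}) allows us to define
$f_n\in\linft$ by
$$f_n\circ p=U_0^n\xi\mbox{ on }A^{-n}B,\qquad
f_n=0\mbox{ outside }p(A^{-n}B).$$
Put $\eta_n=U_0^{-n}\pi_0(f_n)\Phi$. By (\ref{eqcorr}) and
(\ref{eqper}), $\|\eta_n\|=\|f_n\|_2=\|U_0^n\xi\|=\|\xi\|$. Also
$$\ip{\eta_n}{\xi}=\int_X|U_0^n\xi|^2\,\Phi\,d\nu
=\int_X|\xi|^2\,(\Phi\circ A^{-n})\,d\nu\longrightarrow\|\xi\|^2,$$
because $\Phi\circ A^{-n}\to1$ pointwise and boundedly. Therefore
$\eta_n\to\xi$. Such functions $\xi$ are dense, so (\ref{eqdense})
holds and (1) is proved.
\par
Since $\sigma$ fixes $1$ and permutes $C\setminus\{1\}$, and since
$m_0(1)=\sqrt N$, statement (2) can be read off from the definitions
and (\ref{eqref}). It implies that
$P_1U_0^jT_0^k\psi_i^0=U^jT^k\psi_i$. The vectors
$U_0^jT_0^k\psi_i^0$ form an orthonormal basis, by (1) and
proposition \ref{propbasis}. Parseval's identity for this basis,
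applied to the vectors in the range of $P_1$, is the frame identity
in (3).
\end{proof}

\begin{remark}\label{remdini}
Apart from continuity, the Lipschitz condition served only to make
(\ref{eqPhi}) converge locally uniformly. So it can be replaced by
the assumption that $m_0$ is continuous and
$$\sum_{l=1}^\infty\ \sup_{|x|\leq N^{-l}}|m_0(ce^{-ix})-m_0(c)|<\infty,
\quad(c\in C).$$
No modulus of continuity is needed away from the cycles.
\end{remark}

\begin{example}\label{exhaar}{\bf [Stretched Haar filters]}
Let $N=2$, let $q$ be an odd positive integer, and take
$$m_0(z)=\frac{1+z^q}{\sqrt2},\qquad m_1(z)=\frac{1-z^q}{\sqrt2}.$$
(The case $q=3$ is worked out in \cite{Dut}.) We have $|m_0|=\sqrt2$
exactly at the $q$-th roots of unity. Squaring permutes these, so
they make up $C$. Both filters are invariant under rotation by $C$,
and $\Phi(c,x)=(1-e^{-iqx})/(iqx)$ for every $c$. Thus all the
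components of $\varphi_0$ are equal to $\frac1q\chi_{[0,q)}$, and all
the components of $\psi_1^0$ are equal to
$$\psi=\frac1q\left(\chi_{[0,q/2)}-\chi_{[q/2,q)}\right).$$
The frame $\{U^jT^k\psi\,|\,j,k\in\bz\}$, whose vectors have norm
$1/\sqrt q$, is the component at $c=1$ of an orthonormal wavelet
basis for $\ltwor^q$.
\end{example}

\end{document}
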